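\documentclass[a4paper,11pt]{article}
\usepackage{a4wide,amsmath,amssymb,mathrsfs,hyperref}
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\scri}{\mathscr{I}}
\newcommand{\sv}{{\ast\varpi}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\FF}{\mathcal{F}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\textbf{\textsc{Ehlers, Carroll and the Fate of Null Infinity}}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when and how Ehlers' M\"obius group acts on the null boundary of a four-dimensional Ricci-flat spacetime with an isometry, for any Petrov type and for time-like as well as space-like Killing fields. Away from the zeros of the Killing field, a transformation that is not a mere rescaling preserves smooth null infinity if and only if the field is tangent to the Carrollian fibres and the boundary value of the Ernst potential avoids the pole of the M\"obius map. The action is then local on the entire infinite set of boundary data. We compute it explicitly down to the order that carries the Newman--Penrose constants. When the Killing field is not asymptotically null we obtain it in closed form at all orders: after an invertible local redefinition, each subleading datum is either invariant or multiplied by one universal phase. For Killing fields that are not tangent to the fibres, such as rotations and boosts, we prove that the transformed asymptotic region admits no smooth null infinity.
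\end{abstract}

\tableofcontents

\section{Introduction}

Vacuum gravity gains symmetries when it is reduced along an isometry. The oldest example is Ehlers' $SL(2,\mathbb{R})$ \cite{Ehlers}, which acts by M\"obius maps on the Ernst potential \cite{Ernst} and turns a Ricci-flat metric with a Killing field into a family of new ones \cite{Geroch}. Finding the new metric requires an integration, so the action is non-local in the bulk. A Ricci-flat spacetime can also be described from its null conformal boundary. In the covariant Newman--Unti gauge it is encoded in a Carrollian geometry together with infinitely many tensors: the shear, the mass and angular-momentum aspects, and new data at every further order of the radial expansion \cite{CMPPS,Flat,GMV}.

How does the hidden group act on these data? The question was raised by Mittal, Petropoulos, Rivera-Betancour and Vilatte \cite{MPRV}, who answered it for algebraically special metrics with a time-like Killing field along the Carrollian fibres. In that sector the shear, the angular-momentum aspect and all deeper independent data vanish, and the radial series can be resummed. The group was found to act locally on the few remaining functions. The authors anticipated an extension to every Ricci-flat spacetime with an isometry, radiating ones included. To our knowledge this has remained open.

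Several related results are available. Mars \cite{Mars} formulated the Ehlers transformation directly in spacetime and derived the law of the Weyl tensor. Goodenbour and Mason \cite{GM} have recently obtained its action on linear stationary perturbations of black holes. Stationary metrics with spherical cuts have been expanded near null infinity in \cite{WS,Tafel}. Explicit solutions show that transformations along rotations or boosts can alter the asymptotics, as in the swirling universes \cite{AMV} and the accelerating NUT black holes \cite{PV,BC}. These works provide neither a criterion for the existence of the boundary action nor its form on general data.

Two difficulties arise outside the sector of \cite{MPRV}. The transformed metric need not possess a null boundary. When it does, the radial congruence generally ceases to be geodesic, and restoring the gauge mixes all orders of the expansion. We resolve both, and obtain the following results.
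\begin{description}
\item[(A) Locality.] If the Killing field is tangent to the fibres and the M\"obius map is regular at the boundary value of the Ernst potential, null infinity is preserved. The action is then local and triangular on all boundary data.
\item[(B) Explicit laws.] The rules of \cite{MPRV} hold without corrections for every Petrov type. We complete them with those of the shear, the angular-momentum aspect and the next two data. The last of these carries the Newman--Penrose constants and receives a quadratic inhomogeneous term.
\item[(C) Closed form at all orders.] Where the Killing field is not asymptotically null, an invertible local change of variables reduces the action on all subleading data to a phase.
\item[(D) Obstruction.] If the Killing field is not tangent to the fibres, every transformation other than a rescaling destroys null infinity. The conditions in (A) are therefore sharp, and the extension anticipated in \cite{MPRV} fails for rotations and boosts.
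\end{description}

We begin with a reminder on the M\"obius group and on conformal boundaries. We then describe the boundary data in the presence of a Killing field along the fibres, derive (A), (B) and (C), and build multiplets of charges. The remaining Killing fields are treated last. Two appendices contain the restoration of the gauge and the computation of the Weyl scalars.

\section{Ehlers and Penrose}\label{sec:EP}

Let $(\mathcal{M},g)$ be an oriented Ricci-flat spacetime and $\xi$ a Killing field that is not null on any open set. Our considerations are local, and products of one-forms written without a wedge are symmetrized. With $F=\dd\xi^\flat$, the complex two-form $\FF=\star F+\ii F$ is closed and defines the Ernst potential:
\begin{equation}\label{ernst}
\iota_\xi\FF=-\dd\tau,\qquad \tau=\omega+\ii\lambda,\qquad \lambda=g(\xi,\xi).
\end{equation}
The space of orbits $\mathcal{S}$ carries the tensor $\tilde h=\lambda g-\xi^\flat\xi^\flat$. Wherever $\lambda\neq0$,
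\begin{equation}\label{oxid}
g=\frac{\tilde h}{\lambda}+\lambda\eta^2,\qquad \eta(\xi)=1,\qquad \dd\eta=\pm\frac{1}{\lambda^2}\star_{\tilde h}\dd\omega,
\end{equation}
with a sign fixed by the orientation. The theorem of Ehlers and Geroch \cite{Ehlers,Geroch} states that the substitution
\begin{equation}\label{mob}
\tilde h'=\tilde h,\qquad \tau'=\frac{\alpha\tau+\beta}{\gamma\tau+\delta},\qquad
\begin{pmatrix}\alpha&\beta\\ \gamma&\delta\end{pmatrix}\in SL(2,\mathbb{R})
\end{equation}
in \eqref{oxid} produces a Ricci-flat metric $g'$, unique up to a shift of the Killing parameter. For $\gamma=0$ it is homothetic to $g$. We will constantly use
\begin{equation}\label{jrel}
j=\gamma\tau+\delta,\qquad \lambda'=\frac{\lambda}{|j|^2},\qquad \dd\tau'=\frac{\dd\tau}{j^2},\qquad \frac{\bar j}{j}=1-\frac{2\ii\gamma\lambda}{j}.
\end{equation}

A \emph{smooth null infinity} is a boundary $\scri$ attached to $\mathcal{M}$, with a defining function $z$ such that $\check g=z^2g$ extends as a smooth Lorentzian metric. We impose no condition on its topology. Three standard facts will be needed \cite{Penrose,Geroch77}. Firstly, with $\nn=\check\nabla z$, the vacuum equations imply that for some smooth function $f$
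\begin{equation}\label{conf}
\check\nabla\check\nabla z=f\check g+O(z),\qquad \check g(\nn,\nn)=2zf.
\end{equation}
Here $O(z^k)$ stands for $z^k$ times a quantity that is smooth up to the boundary. Thus $\scri$ is null, and its generators are the Carrollian fibres. Secondly, the contraction of the Weyl tensor of $\check g$ with $\nn$ vanishes on $\scri$. Thirdly, Killing fields extend smoothly to $\scri$ and are tangent to it.

We work near a point of $\scri$ where $\xi\neq0$. There we may write $\xi=\partial_t$ and choose $z$ independent of $t$. Then $\xi$ is a Killing field of $\check g$, and $\mathcal{S}$ is a manifold with boundary $z=0$. At a given point of $\scri$, either $\xi$ is proportional to $\nn$, and we call it \emph{vertical}, or $\check g(\xi,\xi)>0$. Translations are vertical. Rotations and boosts are not, except on special generators.\footnote{The isometry groups compatible with a global null infinity were analysed in \cite{AX}.}

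\section{Vertical isometries and Carrollian data}\label{sec:data}

\subsection{Adapted coframes and boundary data}\label{sec:gauge}

Assume that $\xi$ is vertical on an open portion of $\scri$. After rescaling $z$, and reversing $\xi$ if necessary, we have $\xi=\nn$ there. Hence $\check g(\xi,\cdot)=\dd z+zv$ with $v$ a smooth one-form. By \eqref{conf}, the Killing equation at $z=0$ reads $f\check g+v\,\dd z=0$. The second term has rank at most two, so $f$ and $v$ both vanish on $\scri$. It follows that
\begin{equation}\label{xismooth}
\xi^\flat+\dd(1/z)\quad\text{is smooth up to }\scri.
\end{equation}
Consequently $\lambda$ and $F$ are smooth, and so is $\star F$ by conformal invariance. \emph{The two-form $\FF$ and the potential $\tau$ extend smoothly to the boundary.}

Choose coordinates $(t,x^i)$ on $\scri$ and a clock form $-\dd t+b_{(0)i}(x)\,\dd x^i$. At each point this form has a unique extension to a null covector of $\check g$, which launches a null geodesic transverse to $\scri$. We keep $t$ and $x^i$ constant along these geodesics. Their cotangent $\mu$ is Lie-dragged, so it retains its boundary expression. Since $\mu(\xi)=-1$, the physical affine parameter obeys $\dd r=-\xi^\flat$ along each ray. By \eqref{xismooth}, $r-1/z$ is smooth, and we henceforth take $z=1/r$. The metric becomes
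\begin{equation}\label{adapted}
g=\mu\,(2\vartheta+\lambda\mu)+G,\qquad \mu=-\dd t+b_i\dd x^i,\quad \vartheta=\dd r+A_i\dd x^i,\quad G=G_{ij}\dd x^i\dd x^j,
\end{equation}
with
\begin{equation}\label{xih}
\xi^\flat=-\vartheta-\lambda\mu,\qquad \tilde h=\lambda G-\vartheta^2.
\end{equation}
The functions $\lambda$, $b_i$, $A_i$ and $z^2G_{ij}$ depend smoothly on $(z,x)$, and $z^2G_{ij}$ is positive definite.

We call \emph{adapted} any presentation \eqref{adapted} with these regularity properties, allowing $b$ to depend on $r$. An adapted metric has a smooth null infinity, since $z^2g$ is smooth and equals the non-degenerate form $-2\mu\,\dd z+z^2G$ at $z=0$. The covariant Newman--Unti gauge is the case $\dot b=0$, where a dot denotes $\partial_r$. In this gauge we expand
\begin{equation}\label{expand}
\begin{aligned}
z^2G&=a+z\,\mathscr{C}+\dots, &\qquad A&=A_{(0)}-\tfrac23\, z\,N+\dots,\\
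\tau&=\tau_0+z\,\hat\tau+z^2\tau_2+\dots, &\qquad \dd b_{(0)}&=2\,\sv\,\epsilon_a,
\end{aligned}
\end{equation}
and fix the origin of $r$ by $a^{ij}\mathscr{C}_{ij}=0$. The gauge is then uniquely determined by the boundary coordinates and the clock form. As in \cite{MPRV} we write
\begin{equation}
a=\frac{2\,\dd\zeta\,\dd\bar\zeta}{P^2},\qquad \epsilon_a=\frac{\dd\zeta\wedge\dd\bar\zeta}{\ii P^2},\qquad \tau_0=-\ii\hat k,\qquad K=\Re\hat k=-\lambda|_{\scri}.
\end{equation}
Here $\mathscr{C}$ is the shear, $N$ the angular-momentum aspect, $\sv$ the Carrollian vorticity and $\hat\tau$ the complex mass aspect. For vanishing shear, the real and imaginary parts of $\hat\tau$ are minus the Carrollian Cotton scalar and twice the Bondi mass aspect. The Killing field is asymptotically time-like, null or space-like according to whether $K$ is positive, zero or negative.

By \emph{boundary data} we mean $\sv$ and all Taylor coefficients in $z$ of $\tau$, $A$ and $z^2G$. The Ehresmann connection $b_{(0)}$ is recovered from $\sv$ up to a supertranslation. The data are graded by their scaling under $(t,r,g)\to(\varsigma t,\varsigma r,\varsigma^2g)$. The coefficient of $z^n$ has \emph{depth} $n$ in $\tau$ and $z^2G$, and depth $n+1$ in $A$ and $b$. Thus $a$ and $\hat k$ have depth zero, $\hat\tau$, $\mathscr{C}$ and $\sv$ have depth one, and $N$ has depth two.

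\subsection{The Killing two-form}\label{sec:killing}

Consider any adapted presentation. Write $G=2e\bar e$ with $ze=\dd\zeta/P+O(z)$, and set $\epsilon=-\ii e\wedge\bar e$ and $\nu=\vartheta+\frac\lambda2\mu$. Then $g=2\mu\nu+2e\bar e$, which we orient by $\mu\wedge\nu\wedge\epsilon$. The associated null tetrad is
\begin{equation}\label{tetrad}
\kk=\partial_r,\qquad \lv=\xi+\tfrac\lambda2\,\kk,\qquad \bar e(\mm)=1,\quad e(\mm)=\mu(\mm)=\vartheta(\mm)=0.
\end{equation}
Two real functions $\Sigma=z^2\,\sv+O(z^3)$ and $\Theta=O(z^2)$ are defined by
\begin{equation}\label{struct}
\dd\mu=2\Sigma\,\epsilon+\vartheta\wedge\dot b,\qquad \dd\vartheta=2\Theta\,\epsilon+\vartheta\wedge\dot A.
\end{equation}

Since $\star\FF=\ii\FF$, we can decompose
\begin{equation}
\FF=\phi_0\,\nu\wedge\bar e+\phi_1\,(\mu\wedge\nu+e\wedge\bar e)+\phi_2\,\mu\wedge e.
\end{equation}
Comparing its imaginary part with $F=-\dd(\vartheta+\lambda\mu)$ gives, without any use of the field equations,
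\begin{equation}\label{phis}
\phi_0=-2\ii\,\big(\dot A+\lambda\dot b\big)(\mm),\qquad \Re\phi_1=-2(\Theta+\lambda\Sigma).
\end{equation}
Moreover $-\iota_\xi\FF=\phi_1\vartheta+\frac\lambda2\phi_0\,\bar e+\phi_2\,e$. The imaginary part of this one-form is $\dd\lambda$ identically, and its real part is determined by its values on $\kk$ and $\mm$. Equation \eqref{ernst} is therefore equivalent to
\begin{equation}\label{twist}
\dot\omega=-2(\Theta+\lambda\Sigma),\qquad \mm(\tau)=\tfrac\lambda2\,\phi_0,
\end{equation}
and it leads to
\begin{equation}\label{Fform}
\FF=\mu\wedge\dd\tau+\ii\dot\tau\,\epsilon+\phi_0\,\vartheta\wedge\bar e.
\end{equation}

As $\phi_0=O(z^3)$, the leading order of the second equation in \eqref{twist} says that $\hat k$ is holomorphic. The first equation expresses all subleading coefficients of $\omega$ through the metric. In Newman--Unti gauge we have furthermore
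\begin{equation}\label{phi0N}
\phi_0=-\tfrac{4\ii}{3}\,PN_{\bar\zeta}\,z^3+O(z^4),\qquad
\tau_2=-\ii\,\sv\,\hat\tau-\tfrac{2\ii}{3}\,P^2\partial_\zeta N_{\bar\zeta}.
\end{equation}
The first relation is read off \eqref{phis}. The second is the coefficient of $z^2\,\dd r\wedge\epsilon_a$ in $\dd\FF=0$, to which the three terms of \eqref{Fform} contribute $-2\,\sv\,\hat\tau$, $2\ii\tau_2$ and $-\frac43P^2\partial_\zeta N_{\bar\zeta}$.

\section{The M\"obius action at every order}\label{sec:action}

Throughout this section $\xi$ is vertical and
\begin{equation}\label{j0}
j_0\equiv\gamma\tau_0+\delta=\delta-\ii\gamma\hat k(\zeta)\neq0.
\end{equation}
Where $K\neq0$, this holds for every element of $SL(2,\mathbb{R})$.

\subsection{From the bulk transformation to the boundary}

\subsubsection*{An exact form of the transformed metric}

The reconstruction \eqref{oxid} is singular where $\lambda$ vanishes, and it does not display the boundary. Following the idea of Mars \cite{Mars}, we use the Killing two-form instead. Define
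\begin{equation}\label{W}
\mathcal{W}=\dd\big(|j|^2\mu\big)+2\gamma\Re\big(\bar j\FF\big)
=|j|^2\dd\mu+2\gamma\Re\big(\ii\bar j\dot\tau\,\epsilon+\bar j\phi_0\,\vartheta\wedge\bar e\big),
\end{equation}
where the second equality uses \eqref{Fform}. The first expression shows that $\mathcal{W}$ is smooth up to $\scri$, and the second that it is a form on $\mathcal{S}$. It is also closed, because
\[
2\Re(\dd\bar\tau\wedge\FF)=-\iota_\xi(\bar\FF\wedge\FF)=0,
\]
the wedge product of two-forms of opposite duality being zero. Hence $\mathcal{W}=\dd b'$ with $b'$ smooth up to the boundary, and its $\dd z$ component can be removed by adding an exact form. We claim that the image of $g$ under \eqref{mob} is
\begin{equation}\label{gprime}
g'=\mu'\,(2\vartheta+\lambda'\mu')+|j|^2G,\qquad \mu'=-\dd t+b'_i\dd x^i.
\end{equation}

By \eqref{xih}, this metric has the required norm $\lambda'$ and the same $\tilde h$. It remains to check its twist. Take $e'=|j|e$, so that $\mm'=\mm/|j|$ modulo $\xi$. Comparing \eqref{W} with \eqref{struct}, we find
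\begin{equation}\label{exact}
\Theta'=\frac{\Theta}{|j|^2},\qquad \Sigma'=\Sigma+\Re\frac{\ii\gamma\dot\tau}{j},\qquad
\dot b'(\mm)=|j|^2\,\dot b(\mm)+\gamma\bar j\phi_0.
\end{equation}
Inserting these in \eqref{phis} and using the last identity in \eqref{jrel} gives
\begin{equation}\label{phiprime}
-2(\Theta'+\lambda'\Sigma')=\Re\frac{\dot\tau}{j^2},\qquad \phi_0'=\frac{|j|}{j^2}\,\phi_0.
\end{equation}
Both equations \eqref{twist} thus hold for $g'$ and $\tau'$. This proves the claim where $\lambda\neq0$, and $g'$ is Ricci-flat elsewhere by continuity.

\subsubsection*{Locality}

The metric \eqref{gprime} is adapted, so it has a smooth null infinity. Suppose that $g$ was given in Newman--Unti gauge. By \eqref{exact}, $\dot b'$ vanishes if and only if $\gamma\phi_0=0$. For $\gamma\neq0$ this requires $\kk$ to be a principal direction of the Killing two-form, an eigenray in the sense of Perj\'es \cite{Perjes}. The resummed metrics have this property, which explains why a radial shift was enough to restore the gauge in \cite{MPRV}. In general new geodesics have to be shot from the boundary.

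Equations \eqref{gprime} and \eqref{exact} express $\sv'$ and all Taylor coefficients of $\tau'$, $A$, $z^2|j|^2G$ and $b'-b'_{(0)}$ polynomially in terms of the data of $g$, of $a^{ij}$ and $\epsilon_a$, and of $\gamma$, $j_0^{\pm1}$, $\bar j_0^{\pm1}$. We show in App.~\ref{app:gauge} that the return to Newman--Unti gauge is polynomial in these quantities and their derivatives. Both steps commute with the scaling that defines the depth, and no datum has negative depth. We have therefore established the first result.

\begin{quote}
\textbf{(A)} \emph{If $\xi$ is vertical and $j_0\neq0$, then $g'$ has a smooth null infinity on which $\xi$ is vertical. Each of its boundary data of depth $n$ is a universal polynomial in $\gamma$, $j_0^{\pm1}$, $\bar j_0^{\pm1}$, $a^{ij}$, $\epsilon_a$, the data of $g$ of depth at most $n$, and finitely many of their angular derivatives.}
\end{quote}

\subsubsection*{Explicit transformation laws}

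The independent data beyond $N$ are conveniently read off the Weyl scalar $\Psi_0$ of the tetrad \eqref{tetrad}, with $\mm$ parallel along $\kk$ modulo $\kk$. To define them we assume the peeling $\Psi_0=O(z^5)$, as in the solution spaces of \cite{MPRV,GMV}, and write
\begin{equation}\label{EL}
P^2\Psi_0=\frac{E^{\zeta\zeta}}{(r+\ii\,\sv)^5}+\frac{L^{\zeta\zeta}}{r^6}+O(z^7).
\end{equation}
The traceless tensors $E$ and $L$ have depths three and four. Up to normalization, $E$ is the first ``Chthonian'' tensor of \cite{MPRV}. In a Bondi frame, the quadrupolar modes of $L$ are the Newman--Penrose constants \cite{NP}.

\begin{quote}
\textbf{(B)} \emph{Let $u=\gamma\hat\tau/j_0$. For every Petrov type and every sign of $K$,}
\begin{gather}
\tau_0'=\frac{\alpha\tau_0+\beta}{j_0},\qquad P'=\frac{P}{|j_0|},\qquad \hat\tau'=\frac{\hat\tau}{j_0^2},\qquad \sv'=\sv+\Im u,\label{law1}\\
\mathscr{C}'_{ij}=|j_0|^2\,\mathscr{C}_{ij},\qquad N'^\zeta=\frac{N^\zeta}{j_0^2}.\label{law2}
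\end{gather}
\emph{If $g$ peels then so does $g'$, and}
\begin{equation}\label{law3}
E'^{\zeta\zeta}=\frac{E^{\zeta\zeta}}{j_0^2},\qquad
L'^{\zeta\zeta}=\frac{L^{\zeta\zeta}}{j_0^2}+\frac{5\gamma}{j_0^3}\Big(\hat\tau E^{\zeta\zeta}+\frac{4\ii}{3}N^\zeta N^\zeta\Big).
\end{equation}
\end{quote}

To derive these, note that $j=j_0(1+zu+O(z^2))$. Hence
\[
z^2|j|^2G=|j_0|^2\big(a+z(\mathscr{C}+2a\Re u)\big)+O(z^2).
\]
By App.~\ref{app:gauge}, the Newman--Unti coordinates of $g'$ are
\begin{equation}\label{newcoord}
\tilde t=t+O(z^2),\qquad \tilde x^i=x^i+O(z^2),\qquad \tilde r=r+\Re u+O(z^2),
\end{equation}
and at this order they only remove the trace term. This gives $P'$ and $\mathscr{C}'$. The change \eqref{newcoord} affects the expansion of $\tau'$ from order $z^2$ on, so $\tau_0'$ and $\hat\tau'$ follow from \eqref{mob}. The law of $\sv$ is the leading order of $\Sigma'$ in \eqref{exact}.

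By \eqref{phi0N}, $-\frac{4\ii}{3}PN_{\bar\zeta}$ is the boundary value of $\FF(z^{-2}\kk,z^{-1}\mm)$. The form $\FF'$ is smooth, and \eqref{newcoord} leaves the two rescaled vectors unchanged on $\scri$. We may thus evaluate this quantity for $g'$ with \eqref{phiprime}, obtaining $P'N'_{\bar\zeta}=|j_0|j_0^{-2}PN_{\bar\zeta}$. Since $N^\zeta=P^2N_{\bar\zeta}$, this completes \eqref{law2}. The deflection of the radial congruence does contribute to \eqref{law3}, which is derived in App.~\ref{app:weyl}.

The rules \eqref{law1} are those found in \cite{MPRV} for algebraically special metrics. They receive no correction from the shear or from deeper data. The combination
\[
D=\hat\tau E^{\zeta\zeta}+\tfrac{4\ii}{3}N^\zeta N^\zeta
\]
obeys $D'=D/j_0^4$, as the group law demands of the inhomogeneous term in \eqref{law3}. It has the form of mass times quadrupole minus dipole squared, familiar from the Newman--Penrose constants of stationary spacetimes \cite{NP,WS,Backdahl}. For $K\neq0$, the identity $\bar j_0=j_0+2\ii\gamma K$ shows that $L^{\zeta\zeta}+\frac{5\ii}{2K}D$ transforms homogeneously. We now show that inhomogeneous terms can be removed at every order.

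\subsection{Linearizing the action}\label{sec:linear}

Assume $K\neq0$. Instead of the null geodesics of $g$, which are not preserved, we use the geodesics of the invariant metric $\tilde h$. All series in this subsection are Taylor series at the boundary, and no convergence is required. We look for coordinates $(\varrho,y^i)$ on $\mathcal{S}$,
\begin{equation}\label{change}
r=\varrho+\sum_{n\geq0}\frac{r_{(n)}(y)}{\varrho^n},\qquad x^i=y^i+\sum_{n\geq2}\frac{x^i_{(n)}(y)}{\varrho^n},
\end{equation}
such that
\begin{equation}\label{gauss}
-\tilde h=\big(\dd\varrho+\mathcal{B}_i(y)\,\dd y^i\big)^2+H_{ij}\dd y^i\dd y^j,\qquad
H=\varrho^2\Big(q+\sum_{n\geq1}\frac{H_{(n)}}{\varrho^n}\Big),\qquad q^{ij}H_{(1)ij}=0.
\end{equation}

\emph{These coordinates exist and are unique.} Substitute \eqref{change} in $-\tilde h=\vartheta^2-\lambda G$. The leading orders give
\begin{equation}
q=Ka,\qquad r_{(0)}=\frac{\Im\hat\tau}{2K},\qquad H_{(1)}=K\mathscr{C},\qquad \mathcal{B}=A_{(0)}+\dd r_{(0)}.
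\end{equation}
For each $n\geq1$ two further coefficients must vanish.
\begin{itemize}
\item The coefficient of $\varrho^{-n-1}$ in $-\tilde h_{\varrho\varrho}$ is $-2n\,r_{(n)}$, plus terms that contain only $r_{(m)}$ with $m<n$ and $x_{(m)}$ with $m\leq n$.
\item The coefficient of $\varrho^{-n}$ in $-\tilde h_{\varrho i}$ is $-(n+1)\,q_{ik}x^k_{(n+1)}$, plus terms that contain only $r_{(m)}$ and $x_{(m)}$ with $m\leq n$.
\end{itemize}
As $q$ is invertible, these conditions determine in turn $r_{(1)}=0$, $x^i_{(2)}=-N^i/(3K)$, $r_{(2)}$, $x^i_{(3)}$, and so on. Each is a polynomial in $K^{-1}$, $a^{ij}$, the boundary data and their derivatives.

In these coordinates we introduce
\begin{equation}\label{w}
w(\varrho,y)=\frac{\tau(\varrho,y)-\tau_0(y)}{\tau(\varrho,y)-\bar\tau_0(y)}=\sum_{n\geq1}\frac{w_n(y)}{\varrho^n}.
\end{equation}
For constant $\tau_0$ this is Ernst's disc potential \cite{Ernst}, whose constant phase rotations are well known. Here the centre of the disc varies from one ray to the next. Using \eqref{phi0N} and $\partial_\zeta\tau_0=-2\ii\partial_\zeta K$, the first coefficients are
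\begin{equation}\label{w12}
w_1=\frac{\ii\hat\tau}{2K},\qquad
w_2=-\ii\,(\sv+\Im w_1)\,w_1+\frac{P^2}{3}\,\partial_\zeta\frac{N_{\bar\zeta}}{K}.
\end{equation}

\begin{quote}
\textbf{(C)} \emph{Where $K\neq0$, the boundary data and the set $\{\tau_0,q,\mathcal{B},H_{(n)},w_n\}$ determine each other through local expressions. Under any element of $SL(2,\mathbb{R})$, $\tau_0$ undergoes the M\"obius map and, for all $n\geq1$,}
\begin{equation}\label{allorders}
q'=q,\qquad \mathcal{B}'=\mathcal{B},\qquad H'_{(n)}=H_{(n)},\qquad w_n'=\frac{\bar j_0}{j_0}\,w_n.
\end{equation}
\end{quote}

Indeed, the changes of coordinates of the form \eqref{change} constitute a group, and the change induced on $\mathcal{S}$ by \eqref{newcoord} belongs to it. Since $\tilde h'=\tilde h$, uniqueness implies that $g$ and $g'$ lead to the same $(\varrho,y)$, hence to the same $\mathcal{B}$ and $H$. The last rule follows from
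\[
\tau'-\tau_0'=\frac{\tau-\tau_0}{j\,j_0},\qquad \tau'-\bar\tau_0'=\frac{\tau-\bar\tau_0}{j\,\bar j_0}.
\]

It remains to recover the original data from the new ones. Equation \eqref{w} gives $\tau$, and therefore $\lambda$. Set
\[
\vartheta=\dd\varrho+\mathcal{B},\qquad G=-H/\lambda,\qquad \mu=-(\xi^\flat+\vartheta)/\lambda.
\]
By \eqref{xismooth} this $\mu$ is regular at the boundary. Because $\mathcal{B}=A_{(0)}+\dd r_{(0)}$, its pull-back to $\scri$ is the original clock form. A shift of $t$ vanishing on $\scri$ removes its radial component and yields an adapted presentation of $g$. In this presentation $\dot A=0$, so \eqref{phis} and \eqref{twist} can be solved algebraically for $\Sigma$ and $\dot b$. Appendix~\ref{app:gauge} then returns the Newman--Unti data as local expressions, which proves (C).

As a check, the laws \eqref{law1} and \eqref{law2} imply that $\sv+\Im w_1$ is invariant and that $N_{\bar\zeta}/K$ is multiplied by the antiholomorphic function $\bar j_0^2$. Both quantities in \eqref{w12} therefore acquire the phase $\bar j_0/j_0$, in agreement with \eqref{allorders}.

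\subsection{Towers of multiplets}

Result (C) makes it easy to assemble charges into representations. Let $\mathcal{O}$ be a monomial in the $w_n$ and $\bar w_n$, possibly multiplied by an invariant scalar. Let $h$ be its degree in the $w_n$ minus its degree in the $\bar w_n$, so that $\mathcal{O}'=(\bar j_0/j_0)^h\mathcal{O}$. For an integer $\ell\geq|h|$ and a compact domain $\mathscr{S}$ of the space of generators on which $K\neq0$, consider the polynomial
\begin{equation}\label{Q}
Q(s)=\int_{\mathscr{S}}\epsilon_a\,K^{1-\ell}\,\mathcal{O}\,(s-\tau_0)^{\ell-h}(s-\bar\tau_0)^{\ell+h}.
\end{equation}
Its $2\ell+1$ coefficients are independent of time. The form $K\epsilon_a$ is invariant and $K'=K/|j_0|^2$. Denoting by $s'$ the M\"obius image of $s$, we also have $s'-\tau_0'=(s-\tau_0)/(j_0(\gamma s+\delta))$. All powers of $j_0$ and $\bar j_0$ cancel, leaving
\begin{equation}
Q'(s')=(\gamma s+\delta)^{-2\ell}\,Q(s).
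\end{equation}
\emph{The coefficients of $Q$ form a multiplet of spin $\ell$.} The choices $(\mathcal{O},\ell)=(1,0)$ and $(w_1,1)$ reproduce, up to normalization, the curvature singlet and the mass triplet of \cite{MPRV}. The remaining ones extend them to every depth and every integer spin.

\section{Non-vertical isometries and the loss of null infinity}\label{sec:nogo}

We turn to a point $p$ of $\scri$ where $\check g(\xi,\xi)>0$. The spacetime may be radiating. The failure of one conformal factor would prove little, since $g'$ could admit a completion unrelated to that of $g$. We therefore study its light rays, and reach an intrinsic statement.

\begin{quote}
\textbf{(D)} \emph{Let $\xi$ be non-vertical at $p$, and let $\gamma\neq0$. The orbit of $p$ has a neighbourhood $\mathcal{U}$ in $\mathcal{S}$ such that every null geodesic of $g'$ with non-zero Killing momentum that remains over $\mathcal{U}$ has finite affine length. Consequently no open subset of the region over $\mathcal{U}$, equipped with $g'$, admits a smooth null infinity.}
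\end{quote}

The second assertion follows from the first. Null geodesics that meet a smooth null infinity transversally have infinite affine length, and their initial vectors fill an open subset of the bundle of null cones. The Killing momentum $g'(\xi,\cdot)$ cannot vanish on such a set.

We now prove the first assertion. In this section $O(z^k)$ denotes a bound on components in smooth coordinates, and $C$ denotes positive constants.

\subsubsection*{The transformed geometry}

Near $p$ we can use $z=\lambda^{-1/2}$ as defining function. Then $\check g=\check h+\eta^2$, where $\eta$ is smooth and $\check h=\tilde h/\lambda^2$ is a smooth Lorentzian metric on $\mathcal{S}$. Being a unit Killing field of $\check g$, $\xi$ is geodesic. Contracting \eqref{conf} twice with it gives $f=O(z)$. On $(\mathcal{S},\check h)$ we thus have
\begin{equation}\label{hess}
\check\nabla\check\nabla z=O(z),\qquad \check h(\nn,\nn)=O(z^2).
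\end{equation}

Since $\dd\eta$ is smooth, \eqref{oxid} implies $\dd\omega=O(z^{-2})$, and by integration $\Re j=O(z^{-1})$. Put $M=|j|^2$. Then $z^4M=\gamma^2+(z^2\Re j)^2$ is bounded away from zero and has a bounded differential, so
\begin{equation}\label{M}
M\geq\gamma^2z^{-4},\qquad \dd\ln M=-4\,\frac{\dd z}{z}+O(1).
\end{equation}
Using $\dd\omega'=M^{-2}\Re(\bar j^2\dd\tau)$ in \eqref{oxid}, we obtain
\begin{equation}\label{gKK}
g'=M\lambda\Big(\check h+\frac{\eta'^2}{M^2}\Big),\qquad
\dd\eta'=\Re(j^2)\,\dd\eta\pm2\gamma\,\Re j\,\star_{\check h}\dd\lambda.
\end{equation}
Both terms in $\dd\eta'$ are $O(z^{-4})$. Hence the two-form $\Phi=\dd\eta'/M$ is bounded.

Parametrize a null geodesic affinely for the metric in parentheses in \eqref{gKK}, and normalize its Killing momentum to $\pm1$. Its projection on $\mathcal{S}$ is the trajectory of a charged particle of variable mass $M$. The tangent $\pi$ of this trajectory obeys
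\begin{equation}\label{motion}
\check h(\pi,\pi)=-M^2,\qquad
\check\nabla_\pi\pi=-M\check\nabla M\pm(\iota_\pi\dd\eta')^\sharp
=M^2\Big(\frac{4}{z}\,\nn+O(1)\Big)\pm M(\iota_\pi\Phi)^\sharp.
\end{equation}
The growing mass repels the particle from the boundary. We must show that the other forces cannot overcome this repulsion, even for trajectories that graze a generator.

\subsubsection*{Light rays do not reach the boundary}

Take for $\mathcal{U}$ a small compact coordinate box carrying a function $T$ with time-like gradient and $\nn(T)>0$. By \eqref{hess} we can write $\nn=\nn_0+O(z^2)$ on $\mathcal{U}$, with $\nn_0$ null and $\nn_0(T)>0$. Orient the trajectory so that $T$ increases, and define
\begin{equation}
\mathcal{H}=\pi(T)>0,\qquad \mathcal{E}=-\pi(z),\qquad v=\frac{\pi}{\mathcal{H}},\qquad \sigma=-\check h(v,\nn_0)\geq0.
\end{equation}
The vector $v$ is causal with $v(T)=1$, hence bounded, and
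\begin{equation}\label{zdot}
\frac{\dd z}{\dd T}=-\frac{\mathcal{E}}{\mathcal{H}}=-\sigma+O(z^2).
\end{equation}
Complete $\nn_0$ into a null frame $(\nn_0,\nn_1,\mathbf{e})$ with $\check h(\nn_0,\nn_1)=-1$, and write $v=v_0\nn_0+\sigma\nn_1+v_\perp\mathbf{e}$. The mass-shell condition becomes $M^2/\mathcal{H}^2+v_\perp^2=2v_0\sigma$. It follows that
\begin{equation}\label{alg}
\frac{M^2}{\mathcal{H}^2}\leq C\sigma,\qquad |\Phi(v,\nn_0)|\leq C\sqrt\sigma.
\end{equation}

We now differentiate $\mathcal{H}$ and $\mathcal{E}$ using \eqref{motion}. In the derivative of $\mathcal{H}$, the only term not bounded by $C\mathcal{H}$ is $4M^2\nn(T)/(z\mathcal{H})$, which is positive. In the derivative of $\mathcal{E}$, every term is bounded by $C\mathcal{H}(z+\sigma)$, by \eqref{hess} and \eqref{alg}. With \eqref{zdot} this yields
\begin{equation}\label{ineq}
\frac{\dd\mathcal{H}}{\dd T}\geq-C\mathcal{H},\qquad \Big|\frac{\dd\mathcal{E}}{\dd T}\Big|\leq C\big(z\mathcal{H}+|\mathcal{E}|\big).
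\end{equation}

Along a trajectory contained in $\mathcal{U}$, $T$ ranges over a bounded interval, and $z$ has a limit at both ends. At the lower end this limit is positive, because $\dd z/\dd T\leq Cz^2$. Suppose that $z\to0$ at the upper end $T_*$. Then
\[
\kappa=-\frac{\dd\ln z}{\dd T}=\frac{\mathcal{E}}{z\mathcal{H}}
\]
is unbounded above near $T_*$. Wherever $\kappa\geq0$, \eqref{ineq} implies
\[
\frac{\dd\kappa}{\dd T}\leq C(1+\kappa)+\kappa^2,
\]
so $\kappa$ needs at least some fixed time $\Delta>0$ to grow from $1$ to $2$. If $\kappa\leq1$ at any instant later than $T_*-\Delta$, it stays below $2$ afterwards, which is excluded. Hence $\kappa>1$ on a final interval. There $z\mathcal{H}<\mathcal{E}$, and the second inequality in \eqref{ineq} shows that $\mathcal{E}$ is bounded. But $M\leq C\mathcal{H}$ by \eqref{alg}, so \eqref{M} gives $\kappa\leq Cz^3\to0$. This contradicts $\kappa>1$.

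Thus $z$ is bounded away from zero along the trajectory. Its affine length in the metric $g'$ is
\[
\int\frac{M\lambda}{\mathcal{H}}\,\dd T\leq C\int\frac{\dd T}{z^2}<\infty,
\]
and (D) is proved.

\subsubsection*{The criterion}

Let $p$ be a point of $\scri$ with $\xi(p)\neq0$. We say that null infinity \emph{survives at $p$} if, over some neighbourhood of the orbit of $p$, the metric $g'$ has a smooth null infinity on which $\xi$ does not vanish, and the identity map of the interior of $\mathcal{S}$ extends to a homeomorphism of the two completed orbit spaces. For $\gamma=0$ this is always so.

\begin{quote}
\emph{For $\gamma\neq0$, null infinity survives at $p$ if and only if $\xi$ is vertical on a neighbourhood of $p$ in $\scri$ and $\gamma\hat k(p)+\ii\delta\neq0$.}
\end{quote}

Sufficiency is (A). Conversely, if null infinity survives, (D) forbids non-vertical points near $p$. Applying (D) to $g'$ and the inverse transformation shows that $\xi$ is vertical on the new boundary as well. By Sec.~\ref{sec:gauge}, $\tau'=\alpha/\gamma-1/(\gamma j)$ is then bounded near $p$, which forces $j_0(p)\neq0$.

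Both conditions can fail in familiar solutions. The planar Schwarzschild metric has a vertical Killing field with $\tau\propto\ii/r$, and the inversion $\tau'=-1/\tau$ has $j_0=0$. Its image is flat space reduced along a boost. Result (D) applies to any axisymmetric seed transformed along its rotation, in particular to the radiating Robinson--Trautman metrics envisaged in \cite{MPRV}. It also applies to the accelerating NUT metric, which is the image of the C-metric along its boost \cite{BC}. The curvature of that metric vanishes at the locus inherited from the null infinity of the seed, and this locus is described as a conformal infinity in \cite{PV}. By (D), no smooth null infinity can be attached near its generic points.

\section{Conclusions}

We have determined the scope of the boundary M\"obius action discovered in \cite{MPRV}. Algebraic speciality, resummability and the time-like character of the Killing field play no role in its existence or its locality. What matters is that the Killing field be tangent to the Carrollian fibres and that the boundary potential avoid the pole of the transformation. The action is then given by \eqref{law1}--\eqref{law3} on the usual data and, for $K\neq0$, by \eqref{allorders} at all orders. For other Killing fields the transformed region has no smooth null boundary, so there are no Carrollian data onto which the original ones could be mapped.

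The analysis has some limits. We have assumed a smooth conformal completion, which excludes logarithms. We have also stayed away from the zeros of the Killing field on the boundary, such as the equator of a spatial translation. Where $K=0$, results (A) and (B) hold but the variables of Sec.~\ref{sec:linear} are not defined. Finally, the multiplets \eqref{Q} are conserved boundary integrals, and we have not related them to canonical surface charges.

The exact form \eqref{gprime} rests on a closed self-dual two-form and its potential. Similar objects exist in Einstein--Maxwell theory, which makes its hidden group $SU(2,1)$ a natural next case for the method.

\appendix

\section{Restoring the Newman--Unti gauge}\label{app:gauge}

Consider an adapted presentation \eqref{adapted} with $z^2G=a+zG_{(1)}+\dots$. We apply the construction of Sec.~\ref{sec:gauge} with the same boundary coordinates and clock form, and call $(\tilde t,\tilde r,\tilde x^i)$ the resulting coordinates.

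At $z=0$ the vector dual to $\mu$ under $\check g$ is $-\partial_z$. The new rays are therefore tangent to the old coordinate lines, and along them $t=\tilde t+O(z^2)$ and $x^i=\tilde x^i+O(z^2)$. Their affine parameter obeys $\dd\tilde r=\vartheta+\lambda\mu$, so $\dd(\tilde r-r)/\dd z=O(z)$.

On the vectors $\partial_{\tilde x^i}+b_{(0)i}\xi$, the form $\mu$ is $O(z)$, $\vartheta$ is $O(1)$, and $\dd x^k$ is $\delta^k_i+O(z^2)$. The new transverse metric is the matrix of scalar products of these vectors, hence $\tilde G_{ij}=G_{ij}+O(1)$. The boundary metric is thus still $a$, the shear is the traceless part of $G_{(1)}$, and the trace condition gives
\begin{equation}
\tilde r=r+\tfrac14\,a^{ij}G_{(1)ij}+O(z^2).
\end{equation}

The higher Taylor coefficients of the rays are obtained by differentiating the geodesic equation of $\check g$ at $z=0$. The inverse of $\check g=-2\mu\,\dd z+a$ is polynomial there in $a^{ij}$ and $b_{(0)i}$. The remaining operations are the radial integration of a series, and the composition and inversion of series tangent to the identity. All of these are polynomial at each order. Every Newman--Unti datum is therefore a universal polynomial in $a^{ij}$, in the Taylor coefficients of $\tau$, $b$, $A$ and $z^2G$, and in their angular derivatives.

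Lastly, a shift of $t$ by a function of $x$ adds an exact form to $b_{(0)}$ and leaves all Newman--Unti data unchanged. At any chosen point we may thus put $b_{(0)}$ in radial gauge, where its derivatives are linear combinations of those of $\dd b_{(0)}$. The polynomials consequently depend on $b_{(0)}$ only through $\sv\,\epsilon_a$.

\section{Weyl scalars and the Newman--Penrose order}\label{app:weyl}

We use $\Psi_0=R(\kk,\mm,\kk,\mm)$ and $\Psi_1=R(\kk,\lv,\kk,\mm)$, where $R$ is the Riemann tensor. In any adapted presentation, the second fact recalled in Sec.~\ref{sec:EP} gives $\Psi_n=O(z^{5-n})$ for $n\geq1$. The Killing identity $\nabla_AF_{BC}=-2R_{BCAD}\xi^D$ implies
\begin{equation}\label{killid}
(\nabla_X\FF)(\kk,\mm)=-4\ii\,R(\kk,\mm,X,\xi).
\end{equation}
Take first $X=\kk$, in Newman--Unti gauge with $\mm$ parallel modulo $\kk$. Together with \eqref{phi0N} this gives
\begin{equation}\label{Psi1}
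\Psi_1=\tfrac{\ii}{4}\,\dot\phi_0=-PN_{\bar\zeta}\,z^4+O(z^5).
\end{equation}

Take next $X=\mm$, in any adapted presentation. The connection coefficients that appear are
\[
g(\nabla_\mm\kk,\mm)=\dd e(\kk,\mm),\qquad g(\nabla_\mm\mm,\bar\mm)=\dd e(\mm,\bar\mm),\qquad g(\nabla_\mm\kk,\lv)=\tfrac12F(\kk,\mm)=-\tfrac{\ii}{4}\phi_0.
\]
Since $R(\kk,\mm,\mm,\lv)=0$ in vacuum, we find
\begin{equation}\label{Psi0}
-2\ii\lambda\Psi_0=\mm(\phi_0)-\dd e(\mm,\bar\mm)\,\phi_0-2\,\dd e(\kk,\mm)\,\dot\tau-\tfrac{\ii}{4}\phi_0^2.
\end{equation}
Apply this to \eqref{gprime}. With $e'=|j|e$, the coefficient $\dd e(\kk,\mm)$ is unchanged, while
\[
|j|\,\dd e'(\mm',\bar\mm')=\dd e(\mm,\bar\mm)+\mm(\ln|j|).
\]
Using \eqref{phiprime}, the primed right-hand side of \eqref{Psi0}, multiplied by $j^2$, exceeds the unprimed one by
\[
-\frac{2\gamma}{j}\,\mm(\tau)\,\phi_0-\frac{\ii}{4}\Big(\frac{\bar j}{j}-1\Big)\phi_0^2=-\frac{3\gamma\lambda}{2j}\,\phi_0^2.
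\]
Dividing by $\lambda$ and extending by continuity, we obtain
\begin{equation}\label{mars}
\Psi_0'=\frac{\bar j}{j}\Big(\Psi_0-\frac{3\ii\gamma}{4j}\,\phi_0^2\Big).
\end{equation}
This is one component of Mars' law \cite{Mars}, in our normalization.

Let now $g$ be in Newman--Unti gauge and peel. Equation \eqref{mars} refers to the tetrad of \eqref{gprime}. The Newman--Unti tetrad of $g'$ differs from it by a null rotation and a spin:
\begin{equation}
\tilde\kk\propto\kk'+\bar B\mm'+B\bar\mm'+|B|^2\lv',\qquad \tilde\mm=\mathrm{e}^{\ii\chi}(\mm'+B\lv')\quad\text{modulo }\tilde\kk.
\end{equation}
The proportionality factor is $1+O(|B|^2)$, because $g'(\tilde\kk,\xi)=-1$.

To find $B$, we evaluate the form $g'(\tilde\kk,\cdot)=-\dd\tilde t+b'_{(0)i}(\tilde x)\,\dd\tilde x^i$ on $\mm'$. Using $\mu'(\mm')=0$ and \eqref{newcoord}, followed by \eqref{exact} and \eqref{phi0N}, we get up to $O(z^3)$
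\begin{equation}\label{B}
B=\big(b'_{(0)}-b'\big)(\mm')=r\,\dot b'(\mm')=-\frac{4\ii\gamma}{3}\,\frac{\bar j_0}{|j_0|}\,PN_{\bar\zeta}\,z^2.
\end{equation}

To find $\chi$, note that parallel transport of $\mm$ modulo $\kk$ in a Newman--Unti gauge means
\[
0=\Im g(\nabla_\kk\mm,\bar\mm)=\Im\bar e([\kk,\mm])+\Sigma=\partial_r\arg\dd\bar\zeta(\mm)+z^2\,\sv+O(z^3).
\]
Hence $\arg\dd\bar\zeta(\mm)=z\,\sv+O(z^2)$. The same holds for $\tilde\mm$ with $\sv'$ in place of $\sv$, so $\chi=z\Im u+O(z^2)$ by \eqref{law1}. This spin cancels the radial variation of the phase in \eqref{mars}:
\[
\mathrm{e}^{2\ii\chi}\,\frac{\bar j}{j}=\frac{\bar j_0}{j_0}+O(z^2).
\]

Since $B=O(z^2)$, the change of tetrad gives
\[
\tilde\Psi_1=\Psi_1'+O(z^5),\qquad \tilde\Psi_0=\mathrm{e}^{2\ii\chi}\big(\Psi_0'+4B\Psi_1'\big)+O(z^7).
\]
By \eqref{Psi1} and \eqref{law2}, $\Psi_1'=-|j_0|j_0^{-2}PN_{\bar\zeta}\,z^4+O(z^5)$. Collecting the contributions of \eqref{mars} and \eqref{B}, we arrive at
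\begin{equation}
P'^2\tilde\Psi_0=\frac{1}{j_0^2}\Big[P^2\Psi_0+\Big(\frac{4\ii}{3}+\frac{16\ii}{3}\Big)\frac{\gamma}{j_0}\,N^\zeta N^\zeta\,z^6\Big]+O(z^7).
\end{equation}
In particular $g'$ peels. The angular shift in \eqref{newcoord} only affects the remainder, while the radial shift gives
\[
r+\ii\,\sv=\tilde r+\ii\,\sv'-u+O(z^2).
\]
Re-expanding \eqref{EL} therefore adds $5uE^{\zeta\zeta}$ to the coefficient of $\tilde r^{-6}$ inside the bracket. This proves \eqref{law3}.

\end{document}
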